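\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Diff}{\mathrm{Diff}^1(M)}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp H\"older exponents in structural stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Structural stability, bi-H\"older conjugacy, Lyapunov exponents, strong stable foliation.}

\subjclass[2020]{37C15; 37C75; 37D20.}

\begin{abstract}
Let $f$ be a $C^1$ diffeomorphism satisfying Axiom A and the strong transversality condition. We show that $f$ is conjugate to its small $C^1$ perturbations by homeomorphisms which, together with their inverses, are $C^\alpha$ on the whole manifold, for every $\alpha$ below a number $\theta(f)$ given by the Lyapunov exponents. For $C^2$ maps this is exactly the range in which the $C^\alpha$ size of the conjugacy is bounded linearly by that of the perturbation. For $C^2$ Anosov maps it is also exactly the range in which $C^\alpha$ conjugacies near the identity exist. On surfaces the latter range can be larger, and we determine it for every structurally stable $C^1$ diffeomorphism.
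\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $M$ is a closed smooth manifold, and $\Diff$ carries the $C^1$ topology. We call $f\in\Diff$ an \emph{AS diffeomorphism} if it satisfies Axiom A and the strong transversality condition. Thus its nonwandering set $\Omega$ is hyperbolic and is the closure of the periodic points, and all stable and unstable manifolds are transverse. By the theorems of Robbin, Robinson and Ma\~n\'e \cite{R1,R2,M2}, these are the structurally stable diffeomorphisms, that is, those for which every nearby $g$ equals $hfh^{-1}$ for some homeomorphism $h$.

An \cite{An} showed that if $f$ is a $C^2$ AS diffeomorphism, then $h$ can be taken $C^\alpha$ close to the identity on all of $M$, provided that
\begin{equation}\label{E:An}
\lambda l^\alpha<1 .
\end{equation}
Here $\lambda<1$ is the hyperbolicity constant of $\Omega$ in an adapted metric, and $l=\max\{\Lip(f),\Lip(f^{-1})\}$. His theorem does not cover $C^1$ maps and gives no information on $h^{-1}$. Moreover, \eqref{E:An} compares rates that may occur on unrelated orbits. Our first result settles the first two points.

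\begin{theorem}\label{T:main}
A $C^1$ diffeomorphism $f$ of $M$ is an AS diffeomorphism if and only if every $g$ sufficiently close to $f$ equals $hfh^{-1}$ for a homeomorphism $h$ such that both $h$ and $h^{-1}$ are H\"older on $M$.
\end{theorem}

The rest of our results concern the exponent. Let $f$ be AS and let $\mu$ be an ergodic invariant probability measure. If the largest and the smallest negative Lyapunov exponents of $\mu$ are $-a$ and $-b$, put $\theta^s(\mu)=a/b$. If there is no negative exponent, put $\theta^s(\mu)=1$. Define $\theta^u(\mu)$ in the same way using $f^{-1}$, and let
$$\theta(\mu)=\min\{\theta^s(\mu),\theta^u(\mu)\},\qquad
\theta(f)=\inf_\mu\theta(\mu).$$
For a periodic point $p$ we write $\theta^s(p),\theta^u(p),\theta(p)$ for the values at the measure on its orbit. Clearly $\log\lambda^{-1}/\log l\leq\theta(f)\leq1$, so \eqref{E:An} implies $\alpha<\theta(f)$.

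If $f$ has a H\"older derivative, then the Lyapunov spectrum of an ergodic measure without zero exponents is a limit of Lyapunov spectra of periodic orbits (Wang--Sun \cite{WS}; see also \cite{Ka}). In that case
\begin{equation}\label{E:per}
\theta(f)=\inf\{\theta(p): p\text{ periodic}\}.
\end{equation}

We regard $M$ as a submanifold of some $\R^N$. For $u:M\to\R^N$ we denote the sup norm by $\|u\|$, and we put $\|u\|_\alpha=\|u\|+\sup_{x\ne y}|u(x)-u(y)|/|x-y|^\alpha$.

\begin{theorem}\label{T:main2}
Let $f$ be a $C^1$ AS diffeomorphism and $0<\alpha<\theta(f)$. There are a neighborhood $\mathcal N$ of $f$ and a $C^1$ map $\mathcal N\to C^0(M,M)$, $g\mapsto h_g$, such that $h_f=\id$, each $h_g$ is a homeomorphism with $g=h_gfh_g^{-1}$, the maps $h_g^{\pm1}$ are $C^\alpha$, and
$$\|h_g-\id\|_\alpha+\|h_g^{-1}-\id\|_\alpha\to0\qquad\text{as }g\to f .$$
\end{theorem}

The number $\theta(f)$ is an exact threshold in the following sense. Let $f_\sharp\eta=Tf\circ\eta\circ f^{-1}$ denote the action of $f$ on vector fields.

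\begin{theorem}\label{T:abs}
Let $0<\alpha<1$ and let $f$ be a $C^{1+\alpha}$ AS diffeomorphism. The following are equivalent:\\
(i) $\alpha<\theta(f)$;\\
(ii) there is $K>0$ such that every $g$ sufficiently $C^1$ close to $f$ equals $hfh^{-1}$ for a homeomorphism $h$ with $\|h-\id\|_\alpha\leq K\|g-f\|_\alpha$;\\
(iii) $1-f_\sharp$ is surjective on the space of $C^\alpha$ vector fields.\\
When they hold, both $h_g$ and $h_g^{-1}$ in Theorem \ref{T:main2} satisfy the bound in (ii).
\end{theorem}

One may also ask for a $C^\alpha$ conjugacy with no bound on its norm. We call $f$ \emph{$\alpha$-stable} if, for each $\eps>0$, every $g$ sufficiently close to $f$ equals $hfh^{-1}$ for a $C^\alpha$ homeomorphism $h$ with $\|h-\id\|<\eps$. Only continuity is required of $h^{-1}$.

\begin{theorem}\label{T:Anosov}
Let $f$ be an Anosov diffeomorphism with H\"older derivative, and $0<\alpha<1$. Then $f$ is $\alpha$-stable if and only if $\alpha<\theta(f)$.
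\end{theorem}

Theorem \ref{T:Anosov} does not extend to all AS diffeomorphisms. In dimension two we can say exactly what replaces it. Call a periodic sink or source $p$ of a surface diffeomorphism \emph{$\alpha$-thin} if $\theta(p)\leq\alpha<1$. The basin of a thin sink carries a strong stable foliation by curves, with a continuous tangent line field $E^{ss}$. Let $E^{s,\alpha}_x=E^{ss}_x$ if $x$ lies in the basin of an $\alpha$-thin sink. Otherwise let $E^{s,\alpha}_x$ be the tangent space of the stable manifold through $x$. Define $E^{uu}$ and $E^{u,\alpha}$ in the same way using $f^{-1}$.

\begin{theorem}\label{T:surface}
Let $f$ be a $C^1$ AS diffeomorphism of a closed surface, and $0<\alpha<1$. Then $f$ is $\alpha$-stable if and only if
\begin{equation}\label{E:trans}
E^{s,\alpha}_x+E^{u,\alpha}_x=T_xM\qquad\text{for every }x\in M\setminus\Omega .
\end{equation}
In this case the conjugacies can be chosen so that they and their inverses tend to the identity in the $C^\alpha$ norm as $g\to f$.
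\end{theorem}

So on a surface the possible exponents $\alpha<1$ form an interval $(0,\alpha_*)$, where $\alpha_*$ is either $1$ or the number $\theta(p)$ of a sink or a source. For example, let $f$ be a north--south diffeomorphism of $S^2$ with sink $p$ and source $q$. If at most one of them is thin, \eqref{E:trans} is trivial. If both are thin it fails, since otherwise $E^{ss}$ and $E^{uu}$ could be glued to a line field on $S^2$. Hence $\alpha_*=\max\{\theta(p),\theta(q)\}$, whereas $\theta(f)=\min\{\theta(p),\theta(q)\}$. In higher dimensions we do not determine the range of $\alpha$-stability for every AS diffeomorphism. There Theorem \ref{T:main2} gives a lower bound, and Proposition \ref{P:attr} gives an upper bound in terms of attractors and repellers.

On a hyperbolic set the conjugacy is known to be bi-H\"older \cite[Theorem 19.1.2]{KH}, with exponent close to $1$ for surface horseshoes \cite{PV}. Pointwise versions of the condition $\alpha<\theta(f)$ appear in the work of Pugh, Shub and Wilkinson \cite{PSW} on leaf conjugacies. Thus the ``if'' part of Theorem \ref{T:Anosov} is essentially known, and the difficulty in Theorem \ref{T:main2} lies in the wandering set, where the conjugacy is not unique. De la Llave's examples \cite{dlL} show that a ratio of Lyapunov exponents can limit the regularity of a conjugacy. Obstructions at periodic points were used for invariant foliations in \cite{HW}. Theorem \ref{T:abs} is a H\"older counterpart of the results of Franks and Ma\~n\'e \cite{F2,M1} on absolute and infinitesimal stability.

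As in \cite{R1,R2,An}, we solve the conjugacy equation with a right inverse of its linearization, and we follow Robbin in comparing the solution along two entire orbits. We do not extend the hyperbolic splitting. In Section 2 we introduce weights that measure how fast orbits separate.

In Section 3 we build a right inverse by gluing solutions on finite pieces of orbits with a partition of unity and removing the error by a Neumann series. This device is used by Tikhomirov \cite{T1,T2} to obtain continuous solutions. What we add is a weighted estimate which bounds the oscillation of $h-\id$ between $x$ and $y$ by a power of the \emph{smaller} of $|x-y|$ and $|h(x)-h(y)|$. It gives the injectivity of $h$ and the regularity of $h$ and $h^{-1}$ at once.

Section 4 contains the proofs of Theorems \ref{T:main} and \ref{T:main2}. In Section 5 we find obstructions at periodic points and complete the proofs of Theorems \ref{T:abs} and \ref{T:Anosov}. Section 6 treats surfaces.

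\section{Growth along orbits}

Let $f$ be a $C^1$ AS diffeomorphism and $0<\alpha<1$. We give $M$ the metric induced from $\R^N$, and write $x_n=f^n(x)$, $y_n=f^n(y)$. The letter $C$ denotes positive constants, which may change from line to line. Standard facts on hyperbolic sets and invariant manifolds can be found in \cite{HPS,KH}.

Every $x\in M$ lies on the stable manifold of a point of some basic set $\Lambda$. We denote its tangent space at $x$ by $E^s_x$. For $0\neq v\in E^s_x$, the unit vectors $Tf^nv/|Tf^nv|$ accumulate only on $E^s|_\Lambda$ as $n\to+\infty$. The space $E^u_x$ is defined similarly, and strong transversality says that $E^s_x+E^u_x=T_xM$.

Given an integer $k\geq1$, to be fixed by Lemma \ref{L:decay}, put
$$a^\pm(x)=\frac1k\log^+\|T_xf^{\pm k}\|,\qquad
W_{\pm n}(x)=\exp\sum_{j=0}^{n-1}a^\pm(x_{\pm j})\quad(n\geq0).$$
Since $a^\pm\geq0$, we have
\begin{equation}\label{E:sub}
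1\leq W_{i+j}(x)\leq W_i(x)W_j(x_i)\qquad(i,j\in\Z).
\end{equation}

We will use the following remark twice. If positive numbers $u_0,\dots,u_n$ satisfy $u_{j+k}\leq e^{kc_j}u_j$ for $0\leq j\leq n-k$, then
\begin{equation}\label{E:avg}
u_n\leq Cu_0\exp\sum_{j=0}^{n-1}c_j ,
\end{equation}
where $C$ depends only on $k$ and on bounds for $|c_j|$ and $|\log(u_{j+1}/u_j)|$. To see this, multiply the inequalities and take the $k$-th root.

\begin{lemma}\label{L:growth}
For each $\gamma>0$ there are $C,\delta>0$ and a neighborhood $\mathcal N$ of $f$ with the following property. If $g\in\mathcal N$, $x,z\in M$ and $|g^n(z)-x_n|\leq\delta$ for all $n\in\Z$, then
$$|g^n(z)-g^n(z')|\leq Ce^{\gamma|n|}W_n(x)|z-z'|\qquad(z'\in M,\ n\in\Z).$$
\end{lemma}

\begin{proof}
By uniform continuity of $Tf^{\pm k}$, we can choose $\delta$ and $\mathcal N$ such that
$$|g^{\pm k}(w)-g^{\pm k}(w')|\leq e^{k(a^\pm(y)+\gamma)}|w-w'|$$
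whenever $y,w,w'\in M$, $|w-y|\leq\delta$ and $|w-w'|\leq\delta$. Put $u_n=|g^n(z)-g^n(z')|$. By \eqref{E:avg}, the assertion holds for $n\geq0$ up to and including the first $n_0\geq0$ with $u_{n_0}>\delta$. For $n>n_0$ we use $u_n\leq\delta^{-1}\diam(M)u_{n_0}$ and the fact that $e^{\gamma n}W_n(x)$ increases with $n$. Negative $n$ are treated in the same way.
\end{proof}

We say that $v\in T_xM$ is \emph{forward small} if
$$W_{-n}(x_n)^\alpha\,|Tf^nv|\to0$$
as $n\to+\infty$, and \emph{backward small} if this holds as $n\to-\infty$.

\begin{lemma}\label{L:decay}
Let $\Lambda$ be a basic set and $E$ a nonzero continuous invariant subbundle of $E^s|_\Lambda$. Suppose that for each ergodic measure $\mu$ on $\Lambda$, the largest Lyapunov exponent along $E$ is less than $\alpha$ times the smallest Lyapunov exponent of $\mu$. Then for all sufficiently large $k$, every nonzero $v\in TM$ for which $Tf^nv/|Tf^nv|$ accumulates only on $E$ as $n\to+\infty$ is forward small.
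\end{lemma}

\begin{proof}
The continuous functions
$$\varphi_n(z)=\log\|Tf^n|_{E_z}\|+\alpha\log^+\|T_{f^n(z)}f^{-n}\|\qquad(z\in\Lambda)$$
form a subadditive sequence, and $\lim\frac1n\int\varphi_n\,d\mu<0$ for every ergodic $\mu$. The semi-uniform subadditive ergodic theorem \cite{Sc,SS} states that under these conditions $\varphi_k<0$ on $\Lambda$ for all large $k$. Fix such a $k$. Let $v\in T_xM$ be as in the statement and $u_j=|Tf^jv|$. By compactness and continuity there is $c>0$ such that
$$u_{j+k}\leq e^{-k(c+\alpha a^-(x_{j+k}))}u_j$$
for all large $j$. Now \eqref{E:avg} gives $u_n\leq C(v)e^{-cn}W_{-n}(x_n)^{-\alpha}$.
\end{proof}

If $\alpha<\theta(f)$, we may apply the lemma to the whole stable bundles of $f$ and of $f^{-1}$ over each basic set. So in that case $k$ can be fixed such that
\begin{equation}\label{E:small}
\text{all vectors in $E^s$ are forward small, and all in $E^u$ are backward small.}
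\end{equation}

\section{Right inverses with weighted estimates}

Let $A,B$ be continuous functions on $M$ with values in the $N\times N$ matrices. We consider the operator
$$L\eta(x)=A(x)\eta(x)-B(x)\eta(f^{-1}(x))$$
on $C^0(M,\R^N)$. Along the orbit of $x$ it acts on sequences $v=(v_n)_{n\in\Z}$ by
$$(L_xv)_n=A(x_n)v_n-B(x_n)v_{n-1}.$$
Let $Y_x$ be the Banach space of sequences in $\R^N$ with the norm $\sum_nW_{-n}(x_n)^\alpha|v_n|$. Let $Z_x$ be the closure in $Y_x$ of $\{L_xv: v\text{ finitely supported}\}$. We call $L$ \emph{admissible} if $Z_x=Y_x$ for every $x\in M$. No uniformity in $x$ is assumed.

For $x,y\in M$ and $\eta\in C^0(M,\R^N)$, define sequences $d$ and $\Delta\eta$ by
$$d_n=|x_n-y_n|,\qquad\Delta_n\eta=\eta(x_n)-\eta(y_n).$$
Given $\gamma>0$, we put, for scalar or vector sequences,
$$\|v\|_x=\sum_{n\in\Z}\frac{|v_n|}{\omega_n},\qquad\omega_n=e^{\gamma|n|}W_n(x)^\alpha .$$
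This is finite for bounded sequences. By \eqref{E:sub},
\begin{equation}\label{E:ratio}
\omega_i/\omega_{i+j}\leq e^{\gamma|j|}W_{-j}(x_{i+j})^\alpha .
\end{equation}
In particular, the shift and its inverse are bounded for $\|\cdot\|_x$, uniformly in $x$.

\begin{proposition}\label{P:inverse}
If $L$ is admissible, there are $\gamma,C>0$ and a bounded right inverse $S$ of $L$ such that every $\eta$ in the range of $S$ satisfies
\begin{equation}\label{E:apriori}
\|\Delta\eta\|_x\leq C\big(\|L_x\Delta\eta\|_x+\|\eta\|\,\|d\|_x\big)\qquad(x,y\in M).
\end{equation}
\end{proposition}

\begin{proof}
Let $z\in M$. By admissibility there is a finitely supported sequence of matrices $(V_j)$ such that, for $x=z$,
\begin{equation}\label{E:error}
\sum_jW_{-j}(x_j)^\alpha\,\big\|\delta_{j0}I-A(x_j)V_j+B(x_j)V_{j-1}\big\|<\frac14 .
\end{equation}
The left side is continuous in $x$ and convex in $(V_j)$. A finite smooth partition of unity therefore gives an integer $j_0$ and smooth matrix functions $V_j(x)$, vanishing for $|j|\geq j_0$, which satisfy \eqref{E:error} at every $x\in M$. Denote the matrix inside the norm by $R_j(x)$, and define
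$$J\zeta(x)=\sum_jV_j(x_{-j})\zeta(x_{-j}),\qquad
R\zeta(x)=\sum_jR_j(x_{-j})\zeta(x_{-j}).$$
Then $LJ=1-R$. The corresponding operators on sequences,
$$(J_xv)_n=\sum_jV_j(x_{n-j})v_{n-j},\qquad(R_xv)_n=\sum_jR_j(x_{n-j})v_{n-j},$$
satisfy $L_xJ_x=1-R_x$.

Choose $\gamma>0$ with $e^{\gamma j_0}\leq2$. By \eqref{E:ratio}, and by \eqref{E:error} at the points $x_i$,
\begin{equation}\label{E:half}
\|R_xv\|_x\leq\sum_i\frac{|v_i|}{\omega_i}\sum_j\|R_j(x_i)\|\frac{\omega_i}{\omega_{i+j}}\leq\frac12\|v\|_x .
\end{equation}
As $W_n\geq1$, the same computation applies with $e^{\gamma|n|}$ in place of $\omega_n$. Hence $R$ has norm at most $\frac12$ for the norm $\sup_x\sum_ne^{-\gamma|n|}|\zeta(x_n)|$, which is equivalent to the sup norm. So $S=J(1-R)^{-1}$ is a bounded right inverse of $L$.

If $\eta$ is in the range of $S$, then $\eta=J\zeta$ with $\zeta=(1-R)^{-1}L\eta$, so $\|\zeta\|\leq C\|\eta\|$. The finitely many nonzero functions $V_j\circ f^{-j}$ are Lipschitz. Therefore
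$$\Delta\eta=J_x\Delta\zeta+\rho,\qquad|\rho_n|\leq C\|\eta\|d_n .$$
Applying $L_x$ gives $(1-R_x)\Delta\zeta=L_x\Delta\eta-L_x\rho$. The operators $J_x$ and $L_x$ are bounded for $\|\cdot\|_x$ uniformly in $x$, so \eqref{E:apriori} follows from \eqref{E:half}.
\end{proof}

Now suppose that $h=\id+\eta$ maps $M$ into $M$ and satisfies $hf=gh$, where $g\in\Diff$. For $x,y\in M$ put
$$d'_n=|h(x_n)-h(y_n)|,\qquad m_n=\min\{d_n,d'_n\}.$$
Then
\begin{equation}\label{E:dm}
d_n,\,d'_n\leq m_n+|\Delta_n\eta|,
\end{equation}
and $m_{n\pm1}\leq Cm_n$ for $g$ near $f$.

\begin{proposition}\label{P:reg}
Let $L$ be admissible and let $S$ be as above. There are $\eps_0,C>0$ and a neighborhood $\mathcal N$ of $f$ with the following property. Let $g\in\mathcal N$, and let $\eta$ be in the range of $S$ with $\|\eta\|\leq\eps_0$. Suppose that $h=\id+\eta$ maps $M$ into $M$, that $hf=gh$, and that for some $\kappa\geq0$
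\begin{equation}\label{E:hyp}
|(L_x\Delta\eta)_0|\leq\eps_0\big(|\Delta_0\eta|+|\Delta_{-1}\eta|\big)+\kappa m_0^\alpha\qquad(x,y\in M).
\end{equation}
Then $h$ is a homeomorphism and $\|h^{\pm1}-\id\|_\alpha\leq C(\kappa+\|\eta\|)$.
\end{proposition}

\begin{proof}
Apply \eqref{E:hyp} to all pairs $x_n,y_n$ and insert the result in \eqref{E:apriori}. By \eqref{E:dm} and $m_n\leq Cm_n^\alpha$, we get
$$\|\Delta\eta\|_x\leq C\eps_0\|\Delta\eta\|_x+C(\kappa+\|\eta\|)\,\|(m_n^\alpha)\|_x .$$
For small $\eps_0$ the first term on the right is absorbed by the left side.

Lemma \ref{L:growth} applies to the $f$-orbits of $x,y$ and also to the $g$-orbits of $h(x),h(y)$. So $m_n\leq Ce^{\gamma|n|}W_n(x)m_0$, and
$$\|(m_n^\alpha)\|_x\leq Cm_0^\alpha\sum_ne^{-(1-\alpha)\gamma|n|}\leq Cm_0^\alpha .$$
Since $\omega_0=1$, we conclude that
\begin{equation}\label{E:key}
|\eta(x)-\eta(y)|\leq C(\kappa+\|\eta\|)\min\{|x-y|,\,|h(x)-h(y)|\}^\alpha .
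\end{equation}
If $h(x)=h(y)$, then \eqref{E:key} gives $\eta(x)=\eta(y)$, and hence $x=y$. Thus $h$ is injective. It maps each component of $M$ into itself, so it is a homeomorphism by invariance of domain. Finally $h^{-1}-\id=-\eta\circ h^{-1}$, so both estimates follow from \eqref{E:key}.
\end{proof}

\section{Proof of Theorem \ref{T:main2}}

Let $r$ be the nearest point projection of a closed tubular neighborhood of $M$ onto $M$, and put $\hat g=g\circ r$ for $g\in\Diff$. At $x\in M$, the matrix $D\hat f(x)$ equals $T_xf$ on $T_xM$ and vanishes on the normal space. We first estimate the nonlinear terms. We write $d,d',m,\Delta$ for $d_0,d'_0,m_0,\Delta_0\eta$.

\begin{lemma}\label{L:nonlin}
Let $\eps>0$. Suppose that $h=\id+\eta$ maps $M$ into $M$ and $hf=gh$. If $g$ is close enough to $f$ and $\|\eta\|$ is small enough, then for all $x,y\in M$ the vector $Q=\Delta_1\eta-D\hat f(x)\Delta_0\eta$ satisfies
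\begin{equation}\label{E:Q1}
|Q|\leq\eps(|\Delta|+m).
\end{equation}
If $f$ is $C^{1+\alpha}$, it also satisfies
\begin{equation}\label{E:Q2}
|Q|\leq3\eps|\Delta|+C(\|g-f\|_\alpha+\|\eta\|)m^\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Put $\Theta(z,u)=\hat g(z+u)-\hat f(z)$, so that $\eta(f(x))=\Theta(x,\eta(x))$. There is $\delta>0$ such that, for $g$ near $f$,
$$\|\partial_z\Theta(z,u)\|\leq\eps/2,\qquad\|\partial_u\Theta(z,u)-D\hat f(x)\|\leq\eps/2$$
whenever $x\in M$, $|z-x|\leq\delta$ and $|u|\leq\delta$. If $d\leq\delta$, the Mean Value Theorem gives $|Q|\leq\frac\eps2(d+|\Delta|)$. If $d>\delta$, the same bound holds for small $\|\eta\|$, because $|Q|\leq C\|\eta\|$. With \eqref{E:dm} this proves \eqref{E:Q1}.

If $|\Delta|\geq d/2$, then \eqref{E:Q2} follows from \eqref{E:Q1}. Otherwise $d,d'\leq2m$. In this case we write $Q$ as the sum of the three vectors
\begin{gather*}
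(g-f)(h(x))-(g-f)(h(y)),\\
\hat f(x+\eta(x))-\hat f(x+\eta(y))-D\hat f(x)\Delta,\\
\int_0^1\big(D\hat f(x+t\eta(y))-D\hat f(y+t\eta(y))\big)\eta(y)\,dt .
\end{gather*}
Their lengths are at most $\|g-f\|_\alpha(d')^\alpha$, $\eps|\Delta|$ and $C\|\eta\|d^\alpha$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main2}]
Fix $k$ so that \eqref{E:small} holds. For $g$ near $f$ and small $\eta\in C^0(M,\R^N)$, let
$$\Psi(g,\eta)=\id+\eta-\hat g\circ(\id+\eta)\circ f^{-1}.$$
Composition is a $C^1$ operation from $C^1\times C^0$ to $C^0$, so $\Psi$ is $C^1$. We have $\Psi(f,0)=0$, and the partial derivative in $\eta$ at $(f,0)$ is
$$L\eta(x)=\eta(x)-D\hat f(x_{-1})\eta(x_{-1}).$$

We check that $L$ is admissible. Let $[w]_n$ be the sequence with the entry $w$ in position $n$ and zeros elsewhere. Computing $L_x[w]_n$, we see that
$$[w]_n\equiv[D\hat f(x_n)w]_{n+1}\pmod{Z_x}.$$
If $w$ is normal to $M$ at $x_n$, it follows that $[w]_n\in Z_x$. If $w$ is tangent, it follows that $[w]_n\equiv[Tf^jw]_{n+j}$ for all $j\in\Z$. By \eqref{E:small}, the right side tends to $0$ in $Y_x$ as $j\to+\infty$ if $w\in E^s_{x_n}$, and as $j\to-\infty$ if $w\in E^u_{x_n}$. By strong transversality all $[w]_n$ belong to $Z_x$. So $Z_x=Y_x$.

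Let $S$ be given by Proposition \ref{P:inverse}. The partial derivative of $\Psi(g,S\xi)$ in $\xi$ at $(f,0)$ is the identity. The Implicit Function Theorem gives solutions $\eta_g=S\xi_g$ of $\Psi(g,\eta_g)=0$, of class $C^1$ in $g$, with
\begin{equation}\label{E:C0}
\|\eta_g\|\leq C\|\Psi(g,0)\|=C\|g-f\| .
\end{equation}
As $\hat g$ takes its values in $M$, the map $h_g=\id+\eta_g$ sends $M$ into $M$ and satisfies $h_gf=gh_g$.

Apply \eqref{E:Q1} to the pair $x_{-1},y_{-1}$. It shows that for any given $\kappa>0$, the inequality \eqref{E:hyp} holds once $g$ is close enough to $f$. The theorem now follows from Proposition \ref{P:reg}.
\end{proof}

Theorem \ref{T:main} follows, since $\theta(f)>0$ and structurally stable diffeomorphisms are AS by \cite{M2}.

If $f$ is $C^{1+\alpha}$, then \eqref{E:Q2} and \eqref{E:C0} allow us to take $\kappa=C\|g-f\|_\alpha$ in \eqref{E:hyp}. Hence for $\alpha<\theta(f)$ and $g$ near $f$,
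\begin{equation}\label{E:linear}
\|h_g-\id\|_\alpha+\|h_g^{-1}-\id\|_\alpha\leq K\|g-f\|_\alpha .
\end{equation}

\section{Proofs of Theorems \ref{T:abs} and \ref{T:Anosov}}

Fix $0<\chi_0\leq\chi_1$ such that all Lyapunov exponents of $f$ have absolute value in $[\chi_0,\chi_1]$.

\begin{proof}[Proof of Theorem \ref{T:abs}]
The implication (i)$\Rightarrow$(ii) and the last assertion are contained in \eqref{E:linear}.

(ii)$\Rightarrow$(iii). Let $X$ be a smooth vector field with flow $\phi_t$, and let $h_t$ be the conjugacy given by (ii) for $g=\phi_tf$. Then $\|h_t-\id\|_\alpha\leq Ct\|X\|_\alpha$ for small $t>0$, with $C$ independent of $X$. Along some sequence $t\to0$, the maps $(h_t-\id)/t$ converge uniformly to a tangent vector field $\eta$ with $\|\eta\|_\alpha\leq C\|X\|_\alpha$. The equation $h_tf=\phi_tfh_t$ gives $\eta-f_\sharp\eta=X$. An arbitrary $C^\alpha$ vector field is a uniform limit of smooth ones with bounded $C^\alpha$ norms, so a second use of the Arzel\`a--Ascoli theorem proves (iii).

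(iii)$\Rightarrow$(i). Surjective operators on a Banach space form an open set. So $1-e^\delta f_\sharp$ is surjective on $C^\alpha$ vector fields for some $0<\delta<(1-\alpha)\chi_0$. Let $p$ be a periodic point of least period $\nu$, whose largest and smallest negative exponents are $-a$ and $-b$. We claim that
\begin{equation}\label{E:gap}
\alpha b\leq a-\delta .
\end{equation}
Suppose not. Then
\begin{equation}\label{E:bad}
\alpha a<a-\delta<\alpha b .
\end{equation}

We first pass to the linear part at $p$. Take a chart centered at $p$, write $F$ for $f^\nu$ in this chart, and let $H=DF(0)$. Let $\xi$ be a smooth vector field with compact support in $\R^{\dim M}\setminus\{0\}$. For small $s>0$, the fields $\xi_s(z)=s^\alpha\xi(z/s)$ can be regarded as vector fields on $M$, and they are bounded in $C^\alpha$. By the Open Mapping Theorem, $(1-e^\delta f_\sharp)\eta_s=\xi_s$ for some $\eta_s$ bounded in $C^\alpha$. Iterating this equation $\nu$ times, we obtain near $p$
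$$\eta_s(F(z))=e^{\nu\delta}DF(z)\eta_s(z)+\xi_s(F(z)).$$
Since $\delta<\chi_0$, the matrix $1-e^{\nu\delta}H$ is invertible, and so $\eta_s(0)=0$. Hence, along some sequence $s\to0$, the maps $s^{-\alpha}\eta_s(sz)$ converge locally uniformly to a map $\eta$ on $\R^{\dim M}$ with
$$|\eta(z)-\eta(z')|\leq C|z-z'|^\alpha,\qquad
\eta(Hz)=e^{\nu\delta}H\eta(z)+\xi(Hz).$$

Now we choose $\xi$. Let $\ell\ne0$ be a complex linear functional with $\ell\circ(e^{\nu\delta}H)=\sigma\ell$ and $|\sigma|=e^{-\nu(a-\delta)}$. Taking real or imaginary parts of eigenvectors, we find real vectors $v,w\neq0$ such that $|H^nv|$ is comparable to $e^{-n\nu a}$ and $|H^nw|$ is comparable to $e^{-n\nu b}$, uniformly in $n\in\Z$. As $a<b$, the point $v+w$ is not in the closure of
$$\{H^nv,\ H^nw:n\in\Z\}\cup\{H^n(v+w):n\neq0\}.$$
Let $\xi$ vanish on this set and satisfy $\ell(\xi(v+w))\ne0$. The second differences
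$$c_n=\ell\big(\eta(H^n(v+w))-\eta(H^nv)-\eta(H^nw)+\eta(0)\big)$$
then satisfy $c_n=\sigma c_{n-1}$ for $n\neq0$, and $c_0\neq\sigma c_{-1}$. Pairing the four terms in two different ways gives
$$|c_n|\leq C\min\{e^{-n\nu\alpha a},\,e^{-n\nu\alpha b}\}.$$
By \eqref{E:bad}, $\sigma^{-n}c_n\to0$ as $n\to+\infty$ and as $n\to-\infty$. Therefore $c_0=c_{-1}=0$. This contradiction proves \eqref{E:gap}.

Thus $\theta^s(p)\geq\alpha+\delta/\chi_1$ for all periodic $p$. The operator $1-f_\sharp^{-1}=-f_\sharp^{-1}(1-f_\sharp)$ is also surjective, so a similar bound holds for $\theta^u(p)$. Now (i) follows from \eqref{E:per}.
\end{proof}

The next proposition applies to hyperbolic attractors, and to repellers after passing to $f^{-1}$. With $\Lambda=M$, applied to $f$ and $f^{-1}$ and combined with \eqref{E:per} and Theorem \ref{T:main2}, it proves Theorem \ref{T:Anosov}.

\begin{proposition}\label{P:attr}
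Let $0<\alpha<1$ and let $f\in\Diff$ be $\alpha$-stable. Let $\Lambda$ be a compact hyperbolic set which contains the unstable manifolds of its points. Then there is $c>0$ such that $\theta^u(p)\geq\alpha+c$ for all periodic $p\in\Lambda$.
\end{proposition}

\begin{proof}
Choose $\eps>0$ and an open neighborhood $\mathcal N$ of $f$ such that the following hold for $g\in\mathcal N$. Every $g$-orbit that stays within $2\eps$ of $\Lambda$ is uniformly hyperbolic. At most one $g$-orbit stays within $2\eps$ of a given $f$-orbit in $\Lambda$. There is a $C^\alpha$ homeomorphism $h_g$ with $gh_g=h_gf$ and $\|h_g-\id\|<\eps$.

By Franks' lemma \cite{F1} there is $0<\delta<(1-\alpha)\chi_0$ such that for every periodic orbit, some $f_1\in\mathcal N$ agrees with $f$ on that orbit and has derivative $e^{-\delta}Tf$ there. Let $p\in\Lambda$ be periodic, with smallest and largest positive exponents $a$ and $b$. It suffices to prove \eqref{E:gap}. So assume \eqref{E:bad}, and take $f_1$ for the orbit of $p$.

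Let $W$ be the strong unstable manifold of this orbit for $f_1$ which corresponds to the exponents greater than $a-\delta$. It is a $C^1$ immersed submanifold of positive codimension in the unstable manifold. A point lies on $W$ if its backward $f_1$-orbit approaches that of $p$ at an exponential rate greater than $a-\delta$.

Choose $y\neq p$ in the strongest unstable manifold of $p$ for $f$. Then $y\in\Lambda$, and its backward orbit approaches that of $p$ at the rate $b$. If $g\in\mathcal N$ equals $f_1$ near the orbit of $p$, then $h_g(p)=p$. By H\"older continuity,
\begin{equation}\label{E:fast}
\limsup_{n\to+\infty}\frac1n\log|g^{-n}(h_g(y))-g^{-n}(p)|\leq-\alpha b<-(a-\delta).
\end{equation}
In particular the orbit $z_n=f_1^n(h_{f_1}(y))$ lies on $W$. It is hyperbolic and not periodic. Let $v$ be a unit vector in the unstable space of $f_1$ at $z_0$ which is orthogonal to $T_{z_0}W$.

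Given a large $n_0$, take a smooth vector field $X$ with $\|X\|\leq1$ and $X(z_0)=v$, whose support misses the closure of $\{z_n:n\leq n_0,\ n\neq0\}$. Let $\phi_t$ be its flow and $g_t=\phi_tf_1$. By the Implicit Function Theorem in the space of bounded sequences, $(z_n)$ continues to a $g_t$-orbit $(z_n(t))$, which is $C^1$ in $t$ uniformly in $n$. By the choice of $\mathcal N$, we have $z_0(t)=h_{g_t}(y)$ for small $t$.

The points $z_n(t)$ with $n<0$ stay outside $\supp X$, so they form a backward orbit of $f_1$. By \eqref{E:fast}, $z_{-1}(t)$ lies in a fixed compact disc in $W$. Hence the derivative $\dot z_{-1}$ at $t=0$ is tangent to $W$.

On the other hand, $(\dot z_n)$ is the bounded solution of $\dot z_n=Tf_1\dot z_{n-1}+X(z_n)$, and $X(z_n)=0$ for $n<0$. Denoting unstable components by $X^u$, we get
$$Tf_1\dot z_{-1}=-\sum_{n\geq0}Tf_1^{-n}X^u(z_n)=-v-\sum_{n>n_0}Tf_1^{-n}X^u(z_n).$$
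For large $n_0$ the last sum has length less than $1$. Then $Tf_1\dot z_{-1}\notin T_{z_0}W$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T:surface}}

Now $M$ is a surface, and ``thin'' means $\alpha$-thin. We select one point on each thin periodic orbit. The theorem does not depend on the embedding of $M$, so we may assume that $M$ coincides with an affine plane near each selected point.

The plan is to prescribe how the conjugacy acts on the strong leaves near these points, and to build this constraint into the conjugacy equation. The following lemma provides the correspondence between leaves.

Let $p$ be a selected sink, of least period $\nu$. We use affine coordinates $z=(z^1,z^2)$ centered at $p$, with basis $\mathbf e_1,\mathbf e_2$, in which $T_pf^\nu$ is $H=\mathrm{diag}(\lambda_1,\lambda_2)$, $|\lambda_2|<|\lambda_1|<1$.

\begin{lemma}\label{L:leaves}
Let $0<\beta<1$. There are arbitrarily small open squares $U$ centered at $p$ with $f^\nu(\overline U)\subset U$, and for $g$ near $f$ and $x\in\overline U$ there are curves $\mathcal L_g(x)=\{(\Phi_g(x,t),t):t\in\R\}$, such that\\
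(i) $\Phi_g$ and $\partial_t\Phi_g$ are continuous in $(g,x,t)$, and $|\partial_t\Phi_g|\leq1$;\\
(ii) $\mathcal L_f(x)$ passes through $x$ and is tangent there to $E^{ss}_x$;\\
(iii) for $x\in U$ and $z\in2U$, we have $z\in\mathcal L_g(x)$ if and only if $g^\nu(z)\in\mathcal L_g(f^\nu(x))$;\\
(iv) for $x,y\in U$ and $|s|,|t|\leq1$, the numbers
$$u=|\Phi_f(x,s)-\Phi_f(y,s)|,\qquad u'=|\Phi_g(x,t)-\Phi_g(y,t)|$$
satisfy $u\leq C(u')^\beta$ and $u'\leq Cu^\beta$, with $C$ independent of $g$.
\end{lemma}

\begin{proof}
We use the maximum norm on $\R^2$. Let $\tau>0$ be small, and put
$$a=\frac{|\lambda_1|+\tau}{|\lambda_1|-\tau},\qquad
b=\max\Big\{\frac{|\lambda_2|+\tau}{|\lambda_1|-\tau},\ |\lambda_1|+\tau\Big\}<1,\qquad
\sigma=\frac{\log b}{\log(b/a)} .$$
Since $\sigma\to1$ as $\tau\to0$, we may assume that $\sigma^3\geq\beta$. For bounded $u,u'\geq0$, choosing $n$ with $(b/a)^n$ comparable to $u$ shows that
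\begin{equation}\label{E:balance}
u'\leq a^nu+Cb^n\ \text{ for all }n\geq0\quad\Longrightarrow\quad u'\leq C'u^\sigma .
\end{equation}

Let $\chi$ be a smooth function which equals $1$ on $2U$ and is supported in $3U$, obtained by rescaling a fixed function. Put $G=H+\chi\cdot(g^\nu-H)$, and let $F$ be this map for $g=f$. If $U$ is small and then $g$ is close to $f$, we have $\|DG-H\|\leq\tau$ on $\R^2$.

The Hadamard--Perron theorem (\cite[Theorem 6.2.8]{KH}; see also \cite{HPS}) gives the following objects for small $\tau$. For each $z$, the points $z'$ such that $G^n(z')-G^n(z)$ lies in the cone $|v^1|\leq|v^2|$ for all $n\geq0$ form a $C^1$ graph over the second axis. We call it the $G$-leaf of $z$. These leaves partition $\R^2$ and are permuted by $G$. The tangent line at $z$ is the only line whose images under $DG^n(z)$, $n\geq0$, stay in that cone. There is also a unique $G$-invariant graph $\Gamma_G$ over the first axis with Lipschitz constant at most $\frac12$. It meets each leaf exactly once. By these uniqueness properties and the Arzel\`a--Ascoli theorem, the leaves, their tangent lines and $\Gamma_G$ depend continuously on $(g,z)$, uniformly on compact sets.

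Let $\pi_G(z)$ be the first coordinate of the point where the leaf of $z$ meets $\Gamma_G$. Then $\pi_GG=\bar G\pi_G$, where $\bar G(t)-\lambda_1t$ is bounded and $\tau$-Lipschitz. The limit $c_g=\lim_{n\to+\infty}\bar G^n\bar F^{-n}$ exists uniformly, because successive terms differ by at most $(|\lambda_1|+\tau)^n\sup|\bar G-\bar F|$. It is continuous in $(g,t)$ and satisfies $c_g\bar F=\bar Gc_g$, $c_f=\id$ and $|c_g(t)-t|\leq C$. Define
$$\mathcal L_g(x)=\pi_G^{-1}\big(c_g(\pi_F(x))\big).$$
Properties (i)--(iii) are now clear.

To prove (iv), note that $G$ contracts the distance between two points of a leaf by a factor at most $|\lambda_2|+\tau$. If $z-w$ lies in the cone $|v^2|\leq|v^1|$, then so does $G(z)-G(w)$, and the length is multiplied by a factor between $|\lambda_1|-\tau$ and $|\lambda_1|+\tau$. Let $z,w$ and $z',w'$ be two such pairs in a bounded set, with $z'$ on the leaf of $z$ and $w'$ on the leaf of $w$. Then
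$$(|\lambda_1|-\tau)^n|z'-w'|\leq(|\lambda_1|+\tau)^n|z-w|+C(|\lambda_2|+\tau)^n ,$$
and \eqref{E:balance} gives $|z'-w'|\leq C|z-w|^\sigma$. So the holonomies between horizontal lines and $\Gamma_G$ are $\sigma$-H\"older in both directions, uniformly on bounded sets.

Next, $c_g=\bar G^nc_g\bar F^{-n}$ and the boundedness of $c_g-\id$ give
$$|c_g(s)-c_g(t)|\leq a^n|s-t|+Cb^n,\qquad|s-t|\leq a^n|c_g(s)-c_g(t)|+Cb^n .$$
By \eqref{E:balance}, $c_g$ is also $\sigma$-H\"older in both directions on bounded sets. Composing a holonomy of $F$, the map $c_g$ and a holonomy of $G$, we get (iv).
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{T:surface}]
Assume \eqref{E:trans}. Lemma \ref{L:decay} applies to $E^s$ over the basic sets of saddle type and the sinks that are not thin, and to $E^{ss}$ over the thin sinks. It applies likewise to $f^{-1}$. So we can fix $k$ such that all vectors in $E^{s,\alpha}$ are forward small and all vectors in $E^{u,\alpha}$ are backward small.

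Fix $\beta\in(\alpha,1)$. Apply Lemma \ref{L:leaves} at each selected sink $p$, and apply it to $f^{-1},g^{-1}$ at each selected source $q$. We take the squares so small that all the sets $f^j(U_p)$, $0\leq j<\nu_p$, and $f^{-j}(U_q)$, $0\leq j<\nu_q$, are pairwise disjoint. We extend the coordinates on each square to $\R^N$ so that they are constant in the normal directions.

\emph{Step 1: the modified equation.} Let $\psi_p:M\to[0,1]$ be continuous, with compact support in $U_p$ and equal to $1$ near $p$. For $x\in U_p$ and $z\in\R^N$ near $x$, put
$$P^+_g(x,z)=z+\psi_p(x)\big(\Phi_g(x,z^2)-z^1\big)\mathbf e_1 .$$
For $x$ outside the squares of the sinks, put $P^+_g(x,z)=z$. Define $P^-_g$ in the same way using the sources. For $h=\id+\eta$ we consider the equation
\begin{equation}\label{E:mod}
P^+_g(x,h(x))=\hat g\big(P^-_g(x_{-1},h(x_{-1}))\big)\qquad(x\in M).
\end{equation}
It holds for $(g,\eta)=(f,0)$. Both sides, as elements of $C^0(M,\R^N)$, are continuous in $(g,\eta)$ and have a derivative in $\eta$ which is continuous in $(g,\eta)$. The linearization at $(f,0)$ is
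$$L\eta(x)=A^+(x)\eta(x)-D\hat f(x_{-1})A^-(x_{-1})\eta(x_{-1}).$$
Here $A^+=I$ outside the squares of the sinks, and on $U_p$
$$A^+(x)v=v-\psi_p(x)\ell_x(v)\mathbf e_1,\qquad\ell_x(v)=v^1-\partial_t\Phi_f(x,x^2)v^2 .$$
Thus $A^+(x)$ maps $T_xM$ into itself, and it fixes normal vectors and the vectors of $E^{s,\alpha}_x$. Moreover $A^+(p)T_pM=E^{ss}_p$. The matrices $A^-$ have the symmetric description.

\emph{Step 2: $L$ is admissible.} Modulo $Z_x$ we have
\begin{equation}\label{E:rel}
[A^+(x_n)w]_n\equiv[D\hat f(x_n)A^-(x_n)w]_{n+1}.
\end{equation}
This shows that $[w]_n\in Z_x$ for normal $w$, so we only consider tangent vectors.

Suppose first that $x$ is not a thin periodic point. If its orbit meets some $U_p$, there is a first such visit. If it meets some $U_q$, there is a last such visit. All visits of the second kind precede those of the first. So there is $n_0$ such that $A^+(x_n)=I$ for $n<n_0$ and $A^-(x_n)=I$ for $n\geq n_0$. By \eqref{E:rel}, we have $[w]_{n_0}\equiv[Tf^jw]_{n_0+j}$ for $w\in E^{s,\alpha}$ and $j\geq0$, and also for $w\in E^{u,\alpha}$ and $j\leq0$. Letting $j\to\pm\infty$ and using \eqref{E:trans}, or hyperbolicity if $x\in\Omega$, we get $[w]_{n_0}\in Z_x$ for all tangent $w$. The other positions follow by induction, since \eqref{E:rel} gives
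\begin{alignat*}{2}
[w]_{n+1}&\equiv[A^+(x_n)Tf^{-1}w]_n&\qquad&(n\geq n_0),\\
[w]_n&\equiv[Tf\,A^-(x_n)w]_{n+1}&&(n<n_0).
\end{alignat*}

On the orbit of a selected sink $p$, the first of these two relations holds for all $n$. We use it until we arrive at a position where $x_n=p$. The resulting vector lies in $E^{ss}_p$, and moving it forward shows that it represents an element of $Z_x$. Sources are symmetric. So $L$ is admissible.

Let $S$ be given by Proposition \ref{P:inverse}. The Implicit Function Theorem gives, for $g$ near $f$, a solution $\eta=\eta_g$ of \eqref{E:mod} in the range of $S$, and $\|\eta_g\|\to0$ as $g\to f$.

\emph{Step 3: $hf=gh$.} By \eqref{E:mod}, $P^+_g(x,h(x))\in M$. Since $M$ is flat near the squares, this implies $h(x)\in M$, and then also $P^-_g(x,h(x))\in M$. For $x\in U_p$ and $\nu=\nu_p$, iterating \eqref{E:mod} gives
$$g^\nu(h(x))=P^+_g(x_\nu,h(x_\nu)).$$
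If $\psi_p(x_\nu)=1$, or if $h(x_\nu)\in\mathcal L_g(x_\nu)$, the right side lies on $\mathcal L_g(x_\nu)$. Then $h(x)\in\mathcal L_g(x)$ by Lemma \ref{L:leaves}(iii). As $x_{j\nu}\to p$, downward induction on $j$ shows that
\begin{equation}\label{E:onleaf}
h(x)\in\mathcal L_g(x)\qquad\text{for all }x\in U_p .
\end{equation}
For $x\in U_q$ and $\nu=\nu_q$ we have $g^{-\nu}(h(x))=P^-_g(x_{-\nu},h(x_{-\nu}))$, and the same argument applies. Hence $P^\pm_g(x,h(x))=h(x)$ for all $x$, and \eqref{E:mod} becomes $hf=gh$.

\emph{Step 4: regularity.} We use the abbreviations of Lemma \ref{L:nonlin}. We claim that for each $\eps>0$ and all $g$ close enough to $f$,
\begin{equation}\label{E:ell}
|\ell_x(\Delta)|\leq C\eps(|\Delta|+m^\alpha)\qquad(x\in\supp\psi_p,\ y\in M),
\end{equation}
where $C$ is independent of $\eps$.

Let $\delta>0$ be small, and suppose first that $d\leq\delta$, so that $y\in U_p$. Let $u,u'$ be as in Lemma \ref{L:leaves}(iv), where $s$ and $t$ are the second coordinates of $x$ and $h(x)$. Move from $y$ along $\mathcal L_f(y)$ to the height $s$, and from $h(y)$ along $\mathcal L_g(y)$ to the height $t$. If $\delta$ is small and $g$ is close to $f$, the slopes along these two arcs differ from $\partial_t\Phi_f(x,x^2)$ by at most $\eps$. By \eqref{E:onleaf} it follows that
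\begin{alignat*}{2}
u&\leq Cd,&|\ell_x(x-y)|&\leq u+C\eps d,\\
u'&\leq Cd',\qquad&|\ell_x(h(x)-h(y))|&\leq u'+C\eps d'.
\end{alignat*}
Lemma \ref{L:leaves}(iv) gives $u+u'\leq Cm^\beta\leq C\delta^{\beta-\alpha}m^\alpha$. We may assume that $\delta^{\beta-\alpha}\leq\eps$, and then \eqref{E:ell} follows from \eqref{E:dm}. If $d>\delta$, then $|\ell_x(\Delta)|\leq C\|\eta\|\leq\eps d$ for $g$ close to $f$, and \eqref{E:ell} follows again.

The same estimate holds at the sources. Now $(L_x\Delta\eta)_0$ differs from the vector $Q$ of the pair $x_{-1},y_{-1}$ only by terms controlled by these two estimates. So by \eqref{E:Q1}, the inequality \eqref{E:hyp} holds with any given $\kappa>0$ once $g$ is close enough to $f$. Proposition \ref{P:reg} completes the proof.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{T:surface}]
Suppose that $f$ is $\alpha$-stable and that \eqref{E:trans} fails at $x$. By strong transversality, and after replacing $f$ by $f^{-1}$ if necessary, $x$ lies in the basin of a thin sink $p$ and $E^{u,\alpha}_x=E^{ss}_x$. There are two cases: $x\in W^u(\Lambda)$ for a basic set $\Lambda$ of saddle type, or $x$ lies in the basin of a thin source $q$.

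By \emph{$s$-curves} we mean the strong stable leaves in the basin of the orbit of $p$. By \emph{$u$-curves} we mean the unstable manifolds of the points of $\Lambda$ in the first case, and the strong unstable leaves in the basin of the orbit of $q$ in the second. A \emph{common arc} is a nondegenerate subarc of both an $s$-curve and a $u$-curve.

We use perturbations of the form $g=\phi f_1$. The map $f_1$ differs from $f$ only near the orbit of $p$ and, in the second case, that of $q$. It keeps these orbits, and its derivative along them is $e^\delta Tf$ and $e^{-\delta}Tf$ respectively, with $\delta>0$ small. The diffeomorphism $\phi$ is $C^1$ close to the identity and is supported in a small disc $O$ around $x$ which is disjoint from its other iterates. On $O$ we have
\begin{equation}\label{E:wander}
g^n=f_1^n,\qquad g^{-n}\phi=f_1^{-n}\qquad(n\geq1).
\end{equation}
So in $O$ the $s$-curves of $g$ are those of $f_1$, and the $u$-curves of $g$ are the images under $\phi$ of those of $f_1$. The tangent lines of the curves of $f_1$ converge to those of $f$, uniformly on $O$, as $f_1\to f$.

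Let $h$ be a $C^\alpha$ homeomorphism close to the identity with $hf=gh$. We claim that $h$ maps the $s$-curves and $u$-curves of $f$ onto those of $g$. It preserves the orbit of $p$, and also $\Lambda$ or the orbit of $q$, since these are isolated invariant sets. Let $-a>-b$ be the exponents of $p$ for $f$. Two points of an $s$-curve of $f$ approach each other at the exponential rate $b$. So under $g$ their $h$-images approach each other at a rate at least $\alpha b\geq a>a-\delta$, and therefore they lie on one $s$-curve of $g$. The $s$-curves are lines which are properly embedded in the basin. The preimage of an $s$-curve of $g$ is a union of $s$-curves of $f$, each of which is open in it by invariance of domain. Hence it is a single $s$-curve. Strong unstable leaves are treated in the same way, and unstable manifolds are preserved by every conjugacy. This proves the claim. In particular, $h$ and $h^{-1}$ send common arcs to common arcs.

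Suppose first that $f$ has no common arc. The $s$-curve and the $u$-curve of $f_1$ through $x$ make an arbitrarily small angle if $f_1$ is close to $f$. In suitable coordinates $(t,w)$ centered at $x$ they are graphs of $C^1$ functions $w^s(t)$ and $w^u(t)$. Let $\chi$ be a bump function equal to $1$ near $0$. For small $\rho>0$, the map
$$\phi(t,w)=\big(t,\ w+\chi(t/\rho,w/\rho)(w^s(t)-w^u(t))\big)$$
is $C^1$ close to the identity, and $g=\phi f_1$ has a common arc. This is a contradiction.

Suppose now that $f$ has a common arc $I$. We may take $x$ to be an interior point of $I$. In the source case, let $\Sigma$ be a compact neighborhood of $x$ in the basin of the source. In the saddle case, take a compact neighborhood $V$ of $\Lambda$ so small that $E^u$ is continuous on $\bigcap_{n\geq0}f^n(V)$. Choose $n_0\geq1$ such that the closure of $\bigcup_{n\geq n_0}f^{-n}(I)$ lies in the interior of $V$, and put $\Sigma=\bigcap_{n\geq n_0}f^n(V)$.

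Choose coordinates $(t,w)$ in which $E^{ss}_x$ is horizontal. If $O$ is small and $f_1$ is close to $f$, the slopes of the $s$-curves and of the $u$-curves of $f_1$ are uniformly continuous functions $\sigma^s$ on $O$ and $\sigma^u$ on $O\cap\Sigma$, bounded by $1$. Shorten $I$ so that it lies in the interior of $O$ and, in the source case, of $\Sigma$. Let $\chi$ be a bump function supported in $O$ and equal to $1$ near $I$. Put
$$\phi(t,w)=\big(t,\ w+\rho\,\chi(t,w)K^{-1}\sin Kt\big).$$
We fix a small $\eps>0$, and then $f_1$ and $\rho>0$, such that for every $K\geq1$ the map $g=\phi f_1$ admits a $C^\alpha$ conjugacy $h$ with $\|h-\id\|<\eps$.

The arc $h(I)$ is a common arc of $g$. If $\eps$ is small, it is the graph of a function $w(t)$ with $w'=\sigma^s(t,w)$, on an interval whose length is bounded below independently of $K$. For large $K$, the arc $\phi^{-1}(h(I))$ is the graph of $\tilde w(t)=w(t)-\rho K^{-1}\sin Kt$. It lies on a $u$-curve of $f_1$. It is also contained in $\Sigma$; in the saddle case this follows from \eqref{E:wander}, because $g^{-n}(h(I))=h(f^{-n}(I))\subset V$ for $n\geq n_0$. Consequently
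$$\sigma^s(t,w(t))-\sigma^u(t,\tilde w(t))=\rho\cos Kt .$$
The functions $w$ and $\tilde w$ are $1$-Lipschitz, and $\sigma^s,\sigma^u$ do not depend on $K$. So the oscillation of the left side on an interval of length $2\pi/K$ tends to $0$ as $K\to\infty$. The oscillation of the right side is $2\rho$. This contradiction proves Theorem \ref{T:surface}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} J. An, \emph{H\"older stability of diffeomorphisms}, arXiv:0708.4076 (2007).

\bibitem{F1} J. Franks, \emph{Necessary conditions for stability of diffeomorphisms}, Trans. Amer. Math. Soc. 158 (1971), 301--308.

\bibitem{F2} J. Franks, \emph{Absolutely structurally stable diffeomorphisms}, Proc. Amer. Math. Soc. 37 (1973), 293--296.

\bibitem{HW} B. Hasselblatt, A. Wilkinson, \emph{Prevalence of non-Lipschitz Anosov foliations}, Ergodic Theory Dynam. Systems 19 (1999), 643--656.

\bibitem{HPS} M. Hirsch, C. Pugh, M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

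\bibitem{Ka} B. Kalinin, \emph{Liv\v sic theorem for matrix cocycles}, Ann. of Math. 173 (2011), 1025--1042.

\bibitem{KH} A. Katok, B. Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem{dlL} R. de la Llave, \emph{Smooth conjugacy and S-R-B measures for uniformly and non-uniformly hyperbolic systems}, Comm. Math. Phys. 150 (1992), 289--320.

\bibitem{M1} R. Ma\~n\'e, \emph{On infinitesimal and absolute stability of diffeomorphisms}, Lecture Notes in Math. 468, Springer, 1975, 151--161.

\bibitem{M2} R. Ma\~n\'e, \emph{A proof of the $C^1$ stability conjecture}, Publ. Math. IH\'ES 66 (1987), 161--210.

\bibitem{PV} J. Palis, M. Viana, \emph{On the continuity of Hausdorff dimension and limit capacity for horseshoes}, Lecture Notes in Math. 1331, Springer, 1988, 150--160.

\bibitem{PSW} C. Pugh, M. Shub, A. Wilkinson, \emph{H\"older foliations, revisited}, J. Mod. Dyn. 6 (2012), 79--120.

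\bibitem{R1} J. Robbin, \emph{A structural stability theorem}, Ann. of Math. 94 (1971), 447--493.

\bibitem{R2} C. Robinson, \emph{Structural stability of $C^1$ diffeomorphisms}, J. Differential Equations 22 (1976), 28--73.

\bibitem{Sc} S. Schreiber, \emph{On growth rates of subadditive functions for semiflows}, J. Differential Equations 148 (1998), 334--350.

\bibitem{SS} R. Sturman, J. Stark, \emph{Semi-uniform ergodic theorems and applications to forced systems}, Nonlinearity 13 (2000), 113--143.

\bibitem{T1} S. Tikhomirov, \emph{Discontinuous generalized hyperbolicity and structural stability}, arXiv:2610.04179 (2026).

\bibitem{T2} S. Tikhomirov, \emph{Structural stability of endomorphisms: generalized hyperbolicity approach}, arXiv:2612.33691 (2026).

\bibitem{WS} Z. Wang, W. Sun, \emph{Lyapunov exponents of hyperbolic measures and hyperbolic periodic orbits}, Trans. Amer. Math. Soc. 362 (2010), 4267--4282.

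\end{thebibliography}

\end{document}
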